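\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\lP}{\overline P_1}
\newcommand{\lqq}{\overline q}
\newcommand{\lgg}{\overline g}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{Question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp inequalities for quasi-projective varieties]{Sharp inequalities for quasi-projective surfaces and threefolds, and counterexamples in higher dimension}
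\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a smooth quasi-projective complex variety of Albanese dimension 1 whose Albanese pencil has general fiber with $\lP=p>0$. We show that $\lP(V)\ge\frac{p^2}{4p+2}(\lqq(V)+1)-p$ if $V$ is a surface and that $\lP(V)\ge\frac1{66}(\lqq(V)-65)$ if $V$ is a threefold. Both inequalities are optimal. In every dimension $\ge6$, on the other hand, $\lqq(V)$ is unbounded even when $\lP(V)=1$. We also give optimal bounds in maximal Albanese dimension and answer a question of Pardini and Tirabassi.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A smooth projective surface that is not ruled satisfies $p_g\ge q-1$. For a smooth quasi-projective variety $V=X\setminus D$, with $X$ smooth projective and $D$ a simple normal crossing (snc) divisor, the roles of $p_g$ and $q$ are played by $\lP(V)=h^0(K_X+D)$ and $\lqq(V)=h^0(\Omega^1_X(\log D))$. Pardini and Tirabassi \cite[Thms.~3.1 and 5.1]{PT} proved that a surface $V$ satisfies
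\begin{equation}\label{eq:PT}
\lP(V)\ge\lqq(V)-1,\qquad\text{resp.}\qquad \lP(V)\ge\tfrac16(\lqq(V)-5),
\end{equation}
if it has Albanese dimension 2, resp.\ Albanese dimension 1 and $\overline\kappa(V)\ge0$. Here we refine both inequalities and study in which dimensions they persist.

For surfaces we find the optimal bounds for each value of the log genus $\gamma$ of the fibers (Theorem \ref{thm:surf}). In Albanese dimension 1 the condition $\overline\kappa(V)\ge0$ amounts to $\gamma\ge1$ for the Albanese pencil, and
\begin{equation}\label{eq:A1}
\lP(V)\ge\frac{\gamma^2}{4\gamma+2}(\lqq(V)+1)-\gamma .
\end{equation}
In Albanese dimension 2, either $\lP(V)\ge2\lqq(V)-4$, or $V$ has a pencil of genus $\lqq(V)-1$ and
\begin{equation}\label{eq:A2}
\lP(V)\ge\lqq(V)-1+\frac{\gamma-1}4(\lqq(V)-4).
\end{equation}
The inequalities \eqref{eq:PT} are the case $\gamma=1$. Question 3.4 of \cite{PT} asks whether $\lP=\lqq-1$ forces $\gamma=1$. The answer is yes for $\lqq\ge5$, and no for $\lqq=3,4$.

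Now let $V$ have dimension $n$ and Albanese dimension $a>0$. The condition $\gamma\ge1$ generalizes to the requirement that the components of the general Albanese fiber have $\lP>0$; if this fails, then $\lP(V)=0$. Under this requirement we prove the following.
\begin{itemize}
\item If $a=n$, then $\lP\ge\lqq-n+1$, and this is sharp (Theorem \ref{thm:max}).
\item If $1<a<n$, then $\lqq$ is not bounded in terms of $\lP$ (Example \ref{ex:inter}).
\item If $a=1$ and $n=3$, then
\begin{equation}\label{eq:66}
\lP(V)\ge\tfrac1{66}(\lqq(V)-65),
\end{equation}
and equality occurs for every value of $\lP$ (Theorem \ref{thm:three}).
\item If $a=1$ and $n\ge6$, then $\lqq$ is unbounded for every value of $\lP$ (Theorem \ref{thm:counter}).
\end{itemize}
We do not settle the two remaining cases, $a=1$ and $n=4,5$. For them we only have a bound that depends on the cohomology of the fiber (Theorem \ref{thm:three}(2)). That bound holds for all $n$ and is optimal for $n\ge6$.

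The proof for surfaces follows the strategy of \cite[\S\S4--5]{PT}, which is to estimate the Euler numbers of the fibers contained in the boundary. We use Xiao's slope inequalities in place of Arakelov's theorem, and add an analysis of torsion sections. In higher dimension we bound the contribution of each boundary fiber by eigenvalues of the local monodromy. The idea of controlling such eigenvalues by a Betti number is familiar from \cite{FM}. In \eqref{eq:66} the Betti numbers of the fibers are unbounded, and we control instead the average of the arguments of the eigenvalues. The counterexamples come from a construction which realizes any space of 2-forms cut out by correspondences on a surface as the \emph{whole} space of log canonical forms of a rational fivefold.

\smallskip
\textbf{Conventions:} Varieties are quasi-projective and, unless otherwise stated, complex. Euler's function is denoted by $\phi$.

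\section{Preliminaries}

\subsection{Log forms}
A log form on $V=X\setminus D$ is a global section of some $\Omega^i_X(\log D)$. Log forms do not depend on $(X,D)$, are closed, and inject into $H^*(V,\C)$ \cite{De}. For a curve we write $\lgg$ for $\lP=\lqq$. Let $\pi$ be a generically finite map, $E'$ a prime divisor lying over a prime divisor $E$ with ramification index $e$, and $\omega$ a meromorphic form of top degree. Then
\begin{equation}\label{eq:ord}
\ord_{E'}\pi^*\omega+1=e(\ord_E\omega+1).
\end{equation}
The \emph{strata} of a snc divisor are the components of the intersections of its components.

\begin{lemma}\label{lem:strata}
Let $Y$ be a projective variety, $U\subset Y$ a smooth dense open set and $\Delta$ a snc divisor on $U$. There is a projective resolution $X\to Y$, which is an isomorphism over $U$, such that the closure of $\Delta$ in $X$ is snc and all its strata meet $U$.
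\end{lemma}
\begin{proof}
By \cite{Sz} we can make the closure snc without changing $U$. If some strata miss $U$, blow up a minimal one. The strict transform of the divisor is snc, and its strata are the strict transforms of the remaining strata. So we conclude by induction.
\end{proof}

\subsection{Irrational pencils}\label{ssec:pencils}
A \emph{pencil} of genus $\lgg(C)>0$ is a surjective morphism $f\colon V\to C$ onto a smooth curve, with irreducible general fiber $\Phi$. We always write $C=B\setminus\Sigma$, with $B$ projective of genus $b$ and $r=|\Sigma|$, and we choose $(X,D)$ so that $f$ extends to $f\colon X\to B$. Thus $\lgg(C)=b+r-1$ if $r>0$, and $\lgg(C)=b\ge1$ if $r=0$. In both cases
\begin{equation}\label{eq:conv}
p(b-1)+cr\ge c(\lgg(C)+1)-p\qquad\text{whenever } 0\le c\le p/2.
\end{equation}
If $V$ has Albanese dimension 1, its Albanese map factors through a pencil of genus $\lqq(V)$, the \emph{Albanese pencil}.

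\begin{lemma}\label{lem:pull}
A log 1-form on $V$ that restricts to zero on a general fiber of $f$ is the pull back of a log form on $C$.
\end{lemma}
\begin{proof}
The classes of the restrictions are locally constant, so the form vanishes on almost all fibers. Being closed, it is the pull back of a rational form on $B$. If the latter has order $\nu$ at $s$, then near a general point of a component $\{z=0\}$ of $f^*s$ of multiplicity $m$ its pull back is a unit times $z^{m(\nu+1)}dz/z$, for a suitable $z$. Hence $\nu\ge-1$, and $\nu\ge0$ if $s\in C$.
\end{proof}

\subsection{Twisted products}\label{ssec:twist}
Let $N\ge2$, let $\zeta=e^{2\pi i/N}$, and let $h(t)$ be a polynomial with simple roots whose degree $r$ is a positive multiple of $N$. The equation $w^N=h(t)$ defines an \'etale cover $\wt C$ of $C=\pp^1\setminus\{h=0\}$. The space of log 1-forms on $\wt C$ is
\begin{equation}\label{eq:forms}
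\bigoplus_{j=1}^N\bigl\{a(t)\,dt/w^j:\ a\in\C[t],\ \deg a\le jr/N-2\bigr\}.
\end{equation}
Let $\sigma$ be an automorphism of a smooth variety $\Phi$ with $\sigma^N=1$. Write its eigenvalues on the log forms of top degree as $\zeta^{-j_1},\dots,\zeta^{-j_p}$, with $1\le j_i\le N$, and let $q_0$ be the dimension of the space of invariant log 1-forms. The \emph{twisted product} $V$ is the quotient of $\Phi\times\wt C$ by the free action of $(\sigma,\,w\mapsto\zeta^{-1}w)$. It has a pencil $V\to C$ with fiber $\Phi$, and the K\"unneth formula gives
\begin{equation}\label{eq:twist}
\lP(V)=\sum_{i=1}^p\Bigl(\frac{j_ir}N-1\Bigr),\qquad \lqq(V)=r-1+q_0.
\end{equation}

\section{The inequalities for surfaces with fibers of log genus $\gamma$}

\begin{thm}\label{thm:surf}
Let $V$ be a smooth quasi-projective surface.
\begin{enumerate}
\item If $V$ has Albanese dimension 1 and the general fiber of the Albanese pencil has log genus $\gamma\ge1$, then \eqref{eq:A1} holds.
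\item If $V$ has Albanese dimension 2 and has a pencil of genus $\lqq(V)-1$ with general fiber of log genus $\gamma$, then \eqref{eq:A2} holds.
\item If $V$ has Albanese dimension 2 and has no pencil of genus $\lqq(V)-1$, then $\lP(V)\ge2\lqq(V)-4$.
\end{enumerate}
\end{thm}

Part (3) is the log version of an argument of Beauville \cite{Be}, and equality holds for the product of a curve of log genus 2 with a curve of log genus $\ge2$. Parts (2) and (3), together with \eqref{eq:PT} for $\lqq\le4$, give at once:

\begin{cor}\label{cor:question}
A surface $V$ of maximal Albanese dimension with $\lP(V)<\frac54\lqq(V)-2$ has a pencil of genus $\lqq(V)-1$, and the general fiber of any such pencil has log genus 1. This applies in particular if $\lP(V)=\lqq(V)-1$ and $\lqq(V)\ge5$.
\end{cor}

The next two examples attain \eqref{eq:A1} and \eqref{eq:A2} for every $\gamma$, with $\lqq$ arbitrarily large.

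\begin{ex}
Let $\Phi$ be the projective curve $y^2=x^{2\gamma+1}+1$, let $N=4\gamma+2$ and $\sigma(x,y)=(\zeta^2x,-y)$. The forms $x^{i-1}dx/y$ give the exponents $j=1,3,\dots,2\gamma-1$. By \eqref{eq:twist}, the twisted product has $\lqq=r-1$ and $\lP=\gamma^2r/N-\gamma$.
\end{ex}

\begin{ex}\label{ex:four}
For $\gamma=1$, products attain \eqref{eq:A2}. For $\gamma=g+1\ge2$, let $\Phi$ be the curve $y^2=x(x^{2g}+1)$ without its two points over $x=0,\infty$. Let $N=4g$ and $\sigma(x,y)=(\zeta^2x,-\zeta y)$. The exponents are $1,3,\dots,2g-1$ and, for $dx/x$, $N$. So $\lqq=r$ and $\lP=r-1+g(r-4)/4$. For $g=1$ we get $\lP=\frac54\lqq-2$, and $r=4$ gives $(\lP,\lqq,\gamma)=(3,4,2)$.
\end{ex}

\begin{ex}\label{ex:q3}
Let $\xi$ be a primitive $(2g+1)$-th root of unity, $g\ge1$. The automorphism $x\mapsto\xi x$ of the projective curve $y^2=x^{2g+1}+1$ has three fixed points. Remove two of them to get $\Phi$, and all three to get $\Phi'$. The eigenvalues on log 1-forms are $\xi,\dots,\xi^g$ and $1$, the last with multiplicity 1 on $\Phi$ and 2 on $\Phi'$. So the quotient of $\Phi\times\Phi'$ by the diagonal action has Albanese dimension 2, $\lqq=3$ and $\lP=2$. It has a pencil of genus 2 with $\gamma=g+1$.
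\end{ex}

Corollary \ref{cor:question} and Examples \ref{ex:four} and \ref{ex:q3} answer \cite[Question 3.4]{PT}.

\begin{proof}[Proof of Theorem \ref{thm:surf}]
Consider any pencil $f\colon V\to C$, with the notation of \S\ref{ssec:pencils}. After blowing up points of $D$, we may assume that the horizontal part $H$ of $D$ is smooth. Let $c$ be the number of components of $H$ and $m$ its degree over $B$. Let $g$ be the genus of the general fiber of $X\to B$, so that $\gamma=g$ if $H=0$ and $\gamma=g+m-1$ otherwise. For $s\in\Sigma$, let $F_s\le D$ be the reduced fiber and $a_s=p_a(F_s)$. Set
\[
\chi_f=\chi(\OO_X)-(g-1)(b-1),\qquad \delta=\chi_f+\sum_{s\in\Sigma}a_s,\qquad
\beta=\begin{cases}0&\text{if }H=0,\\ \frac12(m+c-2)&\text{if }H\ne0.\end{cases}
\]
Note that $\beta\ge\frac12(\gamma-g)$.

\smallskip\noindent\textbf{Step 1:} \emph{$\lP(V)\ge\gamma(b-1)+\delta+\beta r$.}

Put $D_0=H+\sum_{s\in\Sigma}F_s$, and let $\rho$ be the rank of $H^1(\OO_X)\to H^1(\OO_{D_0})$. Then
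\[
\lP(V)\ge h^2(\OO_X(-D_0))=p_g(X)+h^1(\OO_{D_0})-\rho .
\]
If $H=0$, then $\rho\le q(X)-b$ and $h^1(\OO_{D_0})=\sum a_s$, which gives the claim. If $H\ne0$, let $n_s=HF_s\ge c$ be the number of points of $H$ over $s$. The Hurwitz formula gives $-\chi(\OO_H)\ge m(b-1)+\frac12\sum(m-n_s)$. Therefore
\[
h^1(\OO_{D_0})\ge1-\chi(\OO_{D_0})\ge1+m(b-1)+\sum_{s\in\Sigma}\Bigl(a_s+\frac{m+n_s-2}2\Bigr),
\]
and the claim follows from $\rho\le q(X)$.

\smallskip\noindent\textbf{Step 2:} \emph{$\delta\ge\frac{g^2}{4g+2}\,r$, and (1) holds.}

If $g=0$, then $\delta=0$. Assume $g\ge1$ and let $X_0\to B$ be the relatively minimal model. Denote by $e_s\ge0$ the topological Euler number of its fiber over $s$ minus $2-2g$. Then $12\chi_f=K^2_{X_0/B}+\sum_{s\in B}e_s$, by Noether's formula and \cite[III.11.4]{BHPV}. For $s\in\Sigma$ this fiber has the same first Betti number as $F_s$, which is at most $2a_s$. So, if it has $\ell_s$ components,
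\begin{equation}\label{eq:es}
e_s\ge2(g-a_s)+\ell_s-1.
\end{equation}
The slope inequality $K^2_{X_0/B}\ge(4-4/g)\chi_f$ of \cite{Xi,CH}, which is trivial for $g=1$, gives $\chi_f\ge\frac g{8g+4}\sum e_s$. Hence
\begin{equation}\label{eq:delta}
\delta\ge\sum_{s\in\Sigma}\Bigl(\frac{g^2}{4g+2}+\frac34a_s+\frac g{8g+4}(\ell_s-1)\Bigr).
\end{equation}
The function $x^2/(4x+2)$ has derivative less than $\frac14$ for $x\ge0$, so $\delta+\beta r\ge\frac{\gamma^2}{4\gamma+2}r$. Now (1) follows from Step 1 and \eqref{eq:conv}.

\smallskip\noindent\textbf{Step 3:} \emph{proof of (2).}

We have $\gamma\ge1$ by Lemma \ref{lem:pull}. In view of \eqref{eq:PT} we may assume $\gamma\ge2$ and $\lqq=\lqq(V)\ge5$. The right hand side of \eqref{eq:A2} is $\frac{\gamma+3}4\lqq-\gamma$. If $r=0$, Steps 1 and 2 give the stronger bound $\lP(V)\ge\gamma(\lqq-2)$. If $r>0$, then $\lqq=b+r$, and by Step 1 it suffices to show that
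\begin{equation}\label{eq:goal}
\delta+\beta r\ge\tfrac14(\gamma+3)r.
\end{equation}

Assume first $q(X)>b$. Then no fiber is contracted by the Albanese map of $X$, so $g\ge1$ and all $a_s\ge1$. If $g=1$, then $\delta\ge r$. If $g\ge2$, Xiao \cite{Xi} proved that $q(X)>b$ implies $K^2_{X_0/B}\ge4\chi_f$. So $\chi_f\ge\frac18\sum e_s$, and \eqref{eq:es} gives $\delta\ge\frac14\sum(g+3a_s)$. In both cases $\delta\ge\frac14(g+3)r$, and \eqref{eq:goal} follows.

Assume now $q(X)=b$. By the residue sequence, the numerically trivial $\Q$-divisors supported on $D$ form a space of dimension $\lqq-q(X)=r$. By Zariski's lemma the vertical ones form a subspace of dimension $r-1$. So there is a numerically trivial divisor $Z$ supported on $D$ with nonzero horizontal part. Since $q(X)=b$, we may replace $Z$ by a multiple and assume that it is linearly equivalent to a pull back from $B$. As $Z$ has degree 0 on the fibers, we have $c\ge2$ and $\beta\ge m/2$. Observe that
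\[
\frac{g^2}{4g+2}=\frac g4-\frac g{8g+4}>\frac g4-\frac18 .
\]
If $m\ge3$, this and Step 2 give \eqref{eq:goal}.

If $m=2$, then $H$ consists of two sections $H_1,H_2$, and we need $\delta\ge gr/4$. We may assume $g\ge1$. By \eqref{eq:delta} it is enough to exclude that $a_s=0$ and $\ell_s=1$ for some $s\in\Sigma$. In that case the preimage $U\subset X_0$ of a small disc around $s$ has $H^1(U,\Z)=0$ and $H^2(U,\Z)=\Z$. By the exponential sequence $\operatorname{Pic}(U)$ is torsion free. The fibers in $U$ are irreducible, and they are reduced because there is a section, so vertical divisors are principal on $U$. The image of $Z$ then shows that the image of $H_1-H_2$ is torsion in $\operatorname{Pic}(U)$, hence trivial. So two distinct points of a general fiber are linearly equivalent, contradicting $g\ge1$.

\smallskip\noindent\textbf{Step 4:} \emph{proof of (3).}

Let $W$ be the space of log 1-forms. By \cite[Thm.~1.1]{Ba}, two independent elements of $W$ with zero wedge product are pulled back by a pencil. So if there is no pencil of genus $\ge2$, the kernel of $\wedge^2W\to H^0(K_X+D)$ meets the cone of decomposable vectors only at $0$. This cone has dimension $2\lqq-3$, hence $\lP\ge2\lqq-3$.

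Otherwise there is a pencil $f$ of genus $u$, with $2\le u\le\lqq-2$. Write $W=W_1\oplus W_2$, where $W_1$ consists of the pull backs by $f$. By Lemma \ref{lem:pull}, $W_2$ restricts injectively to the general fiber, so $W_1\otimes W_2\to H^0(K_X+D)$ is injective. Hence $\lP\ge u(\lqq-u)\ge2\lqq-4$.
\end{proof}

\section{The inequality $\lP\ge\lqq-n+1$ in maximal Albanese dimension}

Here we combine the argument of \cite[Thm.~3.1]{PT} with the one behind the higher Castelnuovo--de Franchis theorem (cf.\ \cite{Ca}).

\begin{thm}\label{thm:max}
A smooth variety $V$ of dimension $n$ and maximal Albanese dimension satisfies $\lP(V)\ge\lqq(V)-n+1$. Equality holds for $C\times\mathbb G_m^{n-1}$, where $C$ is any curve with $\lgg(C)>0$.
\end{thm}
\begin{proof}
Let $W$ be the space of log 1-forms and $K=\C(V)$. Consider a dominant rational map $\psi$ from $V$ to a variety of dimension $j$, $0<j<n$, with irreducible general fiber $G$. Let $W_\psi\subset W$ consist of the forms that restrict to zero on $G$. It has codimension $\ge n-j$, because $W$ generates $\Omega^1_V$ generically. It is the intersection of $W$ with the kernel of $H^1(V,\C)\to H^1(G,\C)$, which is defined over $\Q$. So there are only countably many subspaces $W_\psi$. Hence for very general $\eta_1,\dots,\eta_{n-1}\in W$, with span $U$, we have $\eta_1\wedge\dots\wedge\eta_{n-1}\ne0$ and $\dim(U\cap W_\psi)<j$ for all $\psi$.

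The field $L=\{y\in K: dy\in\sum K\eta_i\}$ is algebraically closed in $K$ and has transcendence degree $j<n$. If a form $\sum c_i\eta_i$ with $c_i\in K$ is closed, then $\sum dc_i\wedge\eta_i=0$, so all $c_i$ lie in $L$ by Cartan's lemma. Suppose $j>0$, let $\psi$ be the map defined by $L$, and let $y_1,\dots,y_j$ be a transcendence basis of $L$. Then $dy_l=\sum c_{li}\eta_i$ for a matrix $(c_{li})$ of rank $j$ with entries in $L$. These entries are constant on a general fiber of $\psi$, and their values give $j$ independent elements of $U\cap W_\psi$. This is a contradiction, so $L=\C$.

Therefore $W\cap\sum K\eta_i=U$. So the wedge product with $\eta_1\wedge\dots\wedge\eta_{n-1}$ embeds $W/U$ in $H^0(K_X+D)$.
\end{proof}

\begin{ex}[Intermediate Albanese dimension]\label{ex:inter}
Let $1<a<n$ and $N=n-a+2$. Let $\Phi\subset\pp^{N-1}$ be the Fermat hypersurface of degree $N$, and let $\sigma$ multiply one coordinate by $\zeta^{-1}$. The twisted product $V_0$ with $r=N$ has Albanese dimension 1 and $\lP=0$. For any curve $C'$ with $\lgg(C')>0$, the $n$-fold $V_0\times C'\times\mathbb G_m^{a-2}$ has Albanese dimension $a$, and its Albanese fiber $\Phi$ has $p_g=1$. It has $\lP=0$, while $\lqq$ is as large as we like.
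\end{ex}

\section{The inequality $\lP\ge\frac1{66}(\lqq-65)$ for threefolds of Albanese dimension 1}

Let $f\colon V\to C$ be a pencil whose general fiber $\Phi$ has dimension $d$, and set $p=\lP(\Phi)$. Over a dense open subset of $C$, the groups $H^d(\Phi,\Q)$ form a variation of mixed Hodge structure $\mathbb H$ with quasi-unipotent local monodromies. The piece $F^d$ is the space of log $d$-forms, of dimension $p$. Each $\Gr^W_m\mathbb H$ is polarizable, hence a direct sum of simple rational variations of Hodge structure. We denote by $\T\subset\bigoplus_m\Gr^W_m\mathbb H$ the sum of the simple summands with $F^d\ne0$. For $\tau\ge1$ we set $N(\tau)=\max\{N:\phi(N)\le\tau\}$. For instance $N(2)=6$ and $N(21)=66$.

\begin{thm}\label{thm:three}
Let $V$ be a smooth variety of Albanese dimension 1, and assume that the general fiber $\Phi$ of the Albanese pencil has $p=\lP(\Phi)>0$.
\begin{enumerate}
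\item If $\dim V=3$, then $\lP(V)\ge\frac p{66}(\lqq(V)-65)$. In particular \eqref{eq:66} holds.
\item In any dimension, if $\rk\T\le\tau$ (for example if $\tau=b_d(\Phi)$), then
\[
\lP(V)\ge p\Bigl(\frac{\lqq(V)+1}{N(\tau)}-1\Bigr).
\]
\end{enumerate}
\end{thm}

\begin{ex}
Let $\Phi$ be the elliptic K3 surface $y^2=x^3+z^{11}+1$ (cf.\ \cite{Kon}). The automorphism that multiplies $x,y,z$ by roots of unity of orders $3,2,11$ multiplies $dx\wedge dz/y$ by a primitive 66-th root of unity. So a suitable power $\sigma$ has exponent $j_1=1$, with $N=66$. By \eqref{eq:twist}, the twisted product with $r=66(m+1)$ has Albanese dimension 1, $\lP=m$ and $\lqq=66m+65$. Thus \eqref{eq:66} is attained for every $m\ge0$.
\end{ex}

We use the following result; see \cite[\S5]{SZ}, \cite[\S3]{Fu} and \cite[Thm.~1.1]{FF}.

\begin{thm}\label{thm:hodge}
Let $f'\colon X'\to B'$ be a fibration of relative dimension $d$ of a smooth projective variety onto a smooth curve, and let $H'$ be a snc divisor all of whose strata dominate $B'$. Assume that the variation $H^d(X'_t\setminus H'_t)$ has unipotent local monodromies, and let $\mathcal H'$ be its canonical extension to $B'$. Then the Hodge filtration extends to $\mathcal H'$ with all $\Gr_F\Gr^W\mathcal H'$ locally free. Moreover $F^d\mathcal H'=f'_*\omega_{X'/B'}(H')$, and this bundle is nef.
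\end{thm}

\begin{prop}\label{prop:mono}
Let $f\colon V\to C$ be a pencil. For each $s\in\Sigma$ there are $\alpha_{s,1},\dots,\alpha_{s,p}\in(0,1]$ such that the numbers $e^{2\pi i\alpha_{s,j}}$ occur, counting multiplicities, among the eigenvalues of the local monodromy of $\T$ at $s$, and
\[
\lP(V)\ge p(b-1)+\sum_{s\in\Sigma}\sum_{j=1}^p\alpha_{s,j}.
\]
\end{prop}
\begin{proof}
The bundle $\mathcal E=f_*\omega_{X/B}(D)$ has rank $p$, and Riemann--Roch gives
\[
\lP(V)=h^0(\omega_B\otimes\mathcal E)\ge p(b-1)+\deg\mathcal E.
\]
Choose a Galois cover $\pi\colon B'\to B$ whose ramification index over each $s\in B$ is divisible by the multiplicities of the components of $f^*s$ and by the orders of the eigenvalues of the monodromy of $\mathbb H$ at $s$. By Lemma \ref{lem:strata} there is a resolution $X'$ of $X\times_BB'$, with the same generic fiber over $B'$, such that the horizontal part $H'$ of the preimage of $D$ satisfies the assumptions of Theorem \ref{thm:hodge}. The bundle $\mathcal E'=F^d\mathcal H'$ has degree $\ge0$ and coincides generically with $\pi^*\mathcal E$.

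Fix $s'\in B'$ over $s\in B$, with local coordinates $t=u^e$. The stabilizer $\mu_e$ of $s'$ acts on $\mathcal H'$, preserving $W$ and $F$. Choose a local frame $\eta_1,\dots,\eta_p$ of $\mathcal E'$ consisting of eigenvectors. Then $u^{-a_j}\eta_j$ is invariant for a unique integer $a_j$, which we take in $[1,e]$ if $s\in\Sigma$ and in $[0,e-1]$ otherwise. Put $\alpha_{s,j}=a_j/e$.

By the local freeness in Theorem \ref{thm:hodge}, the graded space of the fiber $\mathcal E'(s')$ with respect to $W$ embeds equivariantly in the fiber at $s'$ of the canonical extension of $\pi^*\T$. On the latter, $e^{2\pi i/e}\in\mu_e$ acts with the eigenvalues of the monodromy of $\T$ at $s$. (This list is stable under inversion, since $\T$ is rational, so sign conventions play no role.) This proves the assertion on eigenvalues.

The invariant form
\[
u^{-a_j}\eta_j\wedge dt=e\,u^{e-1-a_j}\,\eta_j\wedge du
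\]
descends to a meromorphic form $\omega_j$ near $f^{-1}(s)$, and $\eta_j\wedge du$ is a section of $\omega_{X'}(H')$. By the choice of $e$, each component $E$ of $f^{-1}(s)$ is dominated by a divisor of $X'$ along which $u$ vanishes to order 1. So \eqref{eq:ord} gives $\ord_E\omega_j\ge-1$ if $s\in\Sigma$, and $\ord_E\omega_j\ge0$ otherwise. Since $D$ contains $f^{-1}(\Sigma)$, the form $\omega_j$ is a section of $\omega_X(D)$. In other words, the $u^{-a_j}\eta_j$ are local sections of $\pi^*\mathcal E$. Summing over all $s'$, we get
\[
\deg\pi\cdot\deg\mathcal E\ge\deg\mathcal E'+\deg\pi\cdot\sum_{s\in\Sigma}\sum_j\alpha_{s,j}.\qedhere
\]
\end{proof}

For large $p$ a single $\alpha_{s,j}$ can be very small. The next lemma bounds their average.

\begin{lemma}\label{lem:roots}
Let $M$ be a quasi-unipotent rational matrix of size $\tau\le12p+9$. Let $\alpha_1,\dots,\alpha_p\in(0,1]$ be such that the $e^{2\pi i\alpha_j}$ occur, counting multiplicities, among the eigenvalues of $M$. Then $\sum\alpha_j\ge p/66$.
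\end{lemma}
\begin{proof}
For $p=1$ this follows from $N(21)=66$. Let $p\ge2$, so that $\tau\le\frac{33}2p$. Write $x_+=\max(x,0)$. We claim that for every $N\ge1$
\begin{equation}\label{eq:S}
S(N):=\sum_{a\ge1,\ (a,N)=1}\Bigl(\frac1{30}-\frac aN\Bigr)_+\le\frac{\phi(N)}{960}.
\end{equation}
The characteristic polynomial of $M$ is a product of cyclotomic polynomials. So \eqref{eq:S} gives $\sum(\frac1{30}-\alpha_j)\le\frac\tau{960}$, whence $\sum\alpha_j\ge\frac{31}{1920}p>\frac p{66}$.

To prove \eqref{eq:S}, let $\epsilon=\gcd(N,2)$ and let $v$ be the number of odd primes dividing $N$. For $y\ge0$ put $\psi(y)=\sum(y-a)_+$, the sum being over the integers $a\ge1$ prime to $\epsilon$. Summing the progression gives $\psi(y)=\frac12(y^2-y+\{y\}-\{y\}^2)$ if $\epsilon=1$, and $\psi(y)=\frac14(y^2-\operatorname{dist}(y,2\Z)^2)$ if $\epsilon=2$. In both cases
\[
\frac{y^2-y}{2\epsilon}\le\psi(y)\le\frac{y^2}{2\epsilon}.
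\]
If $v\le2$, then $N/\epsilon\le\frac{15}8\phi(N)$, so $S(N)\le\frac1N\psi(\frac N{30})\le\frac N{1800\epsilon}\le\frac{\phi(N)}{960}$. If $v\ge3$, inclusion--exclusion gives
\[
S(N)=\sum_{e\mid N,\ e\text{ odd}}\mu(e)\,\frac eN\,\psi\Bigl(\frac N{30e}\Bigr)\le\frac{\phi(N)}{1800}+\frac{2^{v-1}}{60\epsilon},
\]
where $\mu$ is the M\"obius function. This implies \eqref{eq:S} unless $7\epsilon\phi(N)<120\cdot2^v$. That inequality forces $v=3$ and leaves six values of $N$, which are checked directly:
\[
\begin{array}{c|cccccc}
N&105&165&195&210&231&255\\ \hline
\lceil960\,S(N)\rceil&37&56&62&28&79&78\\
\phi(N)&48&80&96&48&120&128
\end{array}
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
If $\rk\T\le\tau$, the eigenvalues of the local monodromies of $\T$ have order at most $N(\tau)$. So all $\alpha_{s,j}\ge1/N(\tau)$, and (2) follows from Proposition \ref{prop:mono} and \eqref{eq:conv}.

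In the same way, (1) follows from Lemma \ref{lem:roots} once we show that $\rk\T\le12p+9$ when $d=2$. Take $\Phi$ very general, with compactification $\overline\Phi$. Write $p=p_0+p_1+p_2$, where $p_i$ is the Hodge number $h^{2,i}$ of $H^2(\Phi)$. The piece $\Gr^W_3$ has types $(2,1),(1,2)$ and the piece $\Gr^W_4$ has type $(2,2)$, so their ranks are $2p_1$ and $p_2$. The piece $\Gr^W_2$ is a quotient of $H^2(\overline\Phi)$, and $p_0=p_g(\overline\Phi)$.

If $p_0=0$, the weight 2 part $\T_2$ of $\T$ is zero. If $p_0>0$, the minimal model $Y$ of $\overline\Phi$ has $K_Y^2\ge0$, and Noether's formula gives
\[
b_2(Y)=12p_0+10-8q(Y)-K_Y^2\le12p_0+10.
\]
The Hodge classes in a very general fiber of $\T_2$ span a subvariation of type $(1,1)$, which is zero by the definition of $\T$. So $\rk\T_2$ is at most the rank of the transcendental lattice of $Y$, hence at most $12p_0+9$. Altogether $\rk\T\le12p_0+9+2p_1+p_2\le12p+9$.
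\end{proof}

\section{Counterexamples of Albanese dimension 1 in dimension $\ge6$}

\begin{thm}\label{thm:counter}
For all $n\ge6$, $N\ge3$ and $m\ge0$ there is a smooth rational $n$-fold $V$ of Albanese dimension 1 with
\[
\lP(V)=m,\qquad\lqq(V)=N(m+1)-1,
\]
whose Albanese pencil has $\lP(\Phi)=1$ and $\rk\T=\phi(N)$.
\end{thm}

Letting $N$ grow, we see that no function of $n$ and $\lP$ bounds $\lqq$. Taking $N=N(\tau)$, we see that Theorem \ref{thm:three}(2) is sharp for all $n\ge6$ and $\tau\ge2$.

We need two lemmas over the field $k=\C(t)$. In them a \emph{surface} is a smooth projective $k$-scheme of pure dimension 2, possibly disconnected. A \emph{cover} is a dominant rational map of surfaces that is generically finite on every component. A cover $\pi$ induces a pull back $\pi^*$ and a trace $\pi_*$ on regular 2-forms. A \emph{correspondence} on a surface $S$ is a 2-dimensional $\Q$-cycle on $S\times_kS$. Each of its components acts on $H^0(K_S)$ by $\mathrm{pr}_{2*}\mathrm{pr}_1^*$ if both projections are generically finite on it, and by zero otherwise.

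The first lemma reduces any number of linear conditions to the vanishing of three traces.

\begin{lemma}\label{lem:three}
Let $S$ be a connected surface and let $L\subset H^0(K_S)$ be the common kernel of finitely many correspondences. There are a cover $\pi\colon\wt S\dashrightarrow S$, a disjoint union $Y$ of copies of $\wt S$, and covers $\pi_l\colon Y\dashrightarrow Y_l$, $l=1,2,3$, such that
\[
\ker\pi_{1*}\cap\ker\pi_{2*}\cap\ker\pi_{3*}=\{(\pi^*x,-\pi^*x,\dots,\pi^*x,-\pi^*x):x\in L\}.
\]
\end{lemma}
\begin{proof}
Consider the components $Z$ of the correspondences that dominate both factors. Choose a connected Galois cover $\pi\colon\wt S\dashrightarrow S$ that factors as $\mathrm{pr}_1\circ\rho_Z$, with $\rho_Z\colon\wt S\dashrightarrow Z$, for all of them. A form $y\in H^0(K_{\wt S})$ equals $\pi^*x$ for some $x\in H^0(K_S)$ if and only if $y-g_*y=0$ for all $g$ in the Galois group. In that case $(\mathrm{pr}_2\rho_Z)_*y=\deg\rho_Z\cdot Z_*x$. After clearing denominators and repeating terms, $\pi^*L$ is therefore defined by finitely many equations of the form $\sum_j\pm f_{j*}y=0$. In each equation the $f_j$ are covers from $\wt S$ to one and the same surface.

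Let $Y$ consist of copies of $\wt S$ indexed by $\Z/2M$, with $M$ large. Let $\pi_1$ identify the copies $2i-1$ and $2i$, and let $\pi_2$ identify the copies $2i$ and $2i+1$, for all $i$. Then $\ker\pi_{1*}\cap\ker\pi_{2*}$ consists of the tuples $(y,-y,\dots,y,-y)$.

Let $Y_3$ have one component for each equation, equal to the target of its maps. To each term $\pm f_{j*}y$ of each equation assign its own copy of $\wt S$, with the parity prescribed by the sign, and let $\pi_3$ be $f_j$ on this copy. Map each unused copy generically finitely onto a new component $\pp^2_k$ of $Y_3$. For a tuple $(y,-y,\dots)$, the vanishing of $\pi_{3*}$ is exactly the given system of equations.
\end{proof}

The second lemma realizes three covers by the strata of a divisor. It is in the spirit of Koll\'ar's construction \cite{Kol} of snc varieties with prescribed dual complex.

\begin{lemma}\label{lem:embed}
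Let $\pi_l\colon Y\dashrightarrow Y_l$, $l=1,2,3$, be covers. There are an open set $U\subset\A^5_k$ and a snc divisor $D_1+D_2+D_3$ on $U$ such that, for $\{i,j,l\}=\{1,2,3\}$:
\begin{enumerate}
\item $D_l$ is rational, $D_i\cap D_j$ is birational to $Y_l\times\A^1$, and $D_1\cap D_2\cap D_3$ is birational to $Y$;
\item the inclusion $D_1\cap D_2\cap D_3\subset D_i\cap D_j$ followed by the projection to $Y_l$ is $\pi_l$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the primitive element theorem, $\pi_l$ lifts to a map $Y\dashrightarrow Y_l\times\A^1$ that is birational onto its image. So a suitable dense affine open set $Y^\circ\subset Y$ embeds, for each $l$, as a closed divisor in a dense affine open set $R_l\subset Y_l\times\A^1$.

Embed the three $R_l$ in one affine space, using two kinds of coordinates. The first are generators of $\OO(Y^\circ)$, lifted to each $R_l$. The second are, for each $l$, generators of the ideal of $Y^\circ$ in $R_l$, set equal to zero on the other two threefolds. The $R_l$ then meet pairwise exactly along $Y^\circ$, with linearly independent normal directions. So along $Y^\circ$ their union $R$ is formally the product of $Y^\circ$ with the three coordinate axes of $\A^3$.

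Let $P$ consist of one closed point on each component of $Y^\circ$. Let $\lambda=(x_1,\dots,x_5)$ be a general linear map to $\A^5_k$, and put $\lambda'=(x_1,\dots,x_4)$. Since $\dim R=3$, the map $\lambda'|_R$ is finite, and each geometric point $x$ of $P$ is the only point of $R$ in its $\lambda'$-fiber. Moreover $d\lambda$ is injective on the 5-dimensional space $T_xR$, and $d\lambda'$ is injective on the 4-dimensional spaces $T_x(R_i\cup R_j)$.

It follows that $\lambda'$ is a closed embedding of $R_i\cup R_j$ over a neighborhood of $\lambda'(P)$. So $x_5=\theta_l(x_1,\dots,x_4)$ on $R_i\cup R_j$, for some rational function $\theta_l$ that is regular at $\lambda'(P)$. Let $D_l$ be the graph of $\theta_l$. It is rational, and it is smooth at $\lambda(x)$ with tangent space $d\lambda(T_xR_i+T_xR_j)$. Hence $D_1,D_2,D_3$ are transverse at $\lambda(P)$. Near $\lambda(P)$ the smooth threefold $D_i\cap D_j$ contains $\lambda(R_l)$, so the two coincide. Likewise $D_1\cap D_2\cap D_3$ coincides with $\lambda(Y^\circ)$. Every component of $R_l$ and of $Y^\circ$ meets $P$, so a small neighborhood $U$ of $\lambda(P)$ has the required properties.
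\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $r=N(m+1)$, and let $\zeta$, $w$ and $\wt C\to C=\pp^1\setminus\Sigma$ be as in \S\ref{ssec:twist}.

\smallskip\noindent\textbf{Step 1:} \emph{a line of 2-forms cut out by correspondences.}

We use the tensor product construction that underlies van Geemen's half twists \cite{vG}. Let $\Theta_1\subset(\Z/N)^*$ be a set of representatives modulo $\pm1$ that contains 1. Then $\Theta_2=\{1\}\cup\{-a:a\in\Theta_1,\ a\ne1\}$ is another one, and $\Theta_1\cap\Theta_2=\{1\}$. Let $A_i$ be an abelian variety with complex multiplication by $\Z[\zeta]$ of type $\Theta_i$. Thus $\zeta$ acts on $H^{1,0}(A_i)$ with the simple eigenvalues $\zeta^a$, $a\in\Theta_i$.

Choose a smooth projective curve $C_i$ whose Jacobian has $A_i$ as an isogeny factor. Extend the action of $\zeta$ on $H^1(A_i,\Q)$ by zero to an endomorphism $u_i$ of the Hodge structure $H^1(C_i,\Q)$. It is induced by a $\Q$-divisor on $C_i\times C_i$. Let $\omega_i\in H^{1,0}(C_i)$ span the $\zeta$-eigenspace of $u_i$.

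Let $S$ be the generic fiber of $C_1\times C_2\times\wt C\to C$. It is a connected surface over $k$, with
\[
H^0(K_S)=H^{1,0}(C_1)\otimes H^{1,0}(C_2)\otimes k(w).
\]
The operators $u_1$, $u_2$ and $\sigma\colon w\mapsto\zeta^{-1}w$, acting on the three factors, are induced by correspondences on $S$. Since $\sigma$ is invertible and $\Theta_1\cap\Theta_2=\{1\}$, we have
\[
L:=\ker(u_1-\sigma)\cap\ker(u_2-\sigma)=k\cdot\omega_1\wedge\omega_2/w .
\]
The same two equations define a rational subvariation $\T_0$ of $H^1(C_1)\otimes H^1(C_2)\otimes H^0(\wt C_t)$, $t\in C$. It has rank $\phi(N)$, and the eigenvalues of its monodromy at each point of $\Sigma$ are the primitive $N$-th roots of unity. In particular $\T_0$ is simple.

\smallskip\noindent\textbf{Step 2:} \emph{construction of $V$ for $n=6$.}

Apply Lemma \ref{lem:three} to $L$, and then Lemma \ref{lem:embed}. Spread $U$ out to an open subset of $\pp^5\times\pp^1$ on which $D_1+D_2+D_3$ is snc with all strata dominating $\pp^1$. Lemma \ref{lem:strata} gives a smooth projective rational sixfold $f\colon X\to\pp^1$ with a snc divisor $H=H_1+H_2+H_3$ whose strata are the closures of those of $D_1+D_2+D_3$. Blow up a general point of each $H_l$, replace $H$ by its strict transform, and keep the same notation. Set
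\[
V=X\setminus(H\cup f^{-1}(\Sigma)).
\]
After further blow-ups over $\Sigma$ the boundary is snc.

A log 1-form on $V$ with nonzero residue along $H_l$ would have a pole along the exceptional divisor over the chosen point of $H_l$. This is impossible, because that divisor meets $V$. So the log 1-forms of $V$ are regular on the general fiber $X_t$, and they restrict to zero on it since $X_t$ is rational. By Lemma \ref{lem:pull}, $V\to C$ is the Albanese pencil and $\lqq(V)=r-1$.

\smallskip\noindent\textbf{Step 3:} \emph{$\lP(\Phi)=1$ and $\T\cong\T_0(-3)$.}

Let $\Phi=X_t\setminus H_t$ be a general fiber, and let $H^{(c)}$ be the disjoint union of the strata of $H_t$ of codimension $c$, with $H^{(0)}=X_t$. By the weight spectral sequence \cite[\S3.2]{De}, the residue identifies $F^5\Gr^W_{5+c}H^5(\Phi)$ with the kernel of the Gysin map
\[
H^0(K_{H^{(c)}})\to H^1(K_{H^{(c-1)}}).
\]
For $c\le2$ the source is zero, because all components of $H^{(c)}$ are ruled. For $c\ge4$ there are no strata.

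For $c=3$ the Gysin map is dual, up to signs, to the sum of the three restriction maps from $H^2(\OO_{H_{i,t}\cap H_{j,t}})$ to $H^2(\OO_{H^{(3)}})$. These groups are birational invariants. By Lemma \ref{lem:embed} the three maps are therefore the pull backs $\pi_l^*\colon H^2(\OO_{Y_{l,t}})\to H^2(\OO_{Y_t})$, and the kernel of the Gysin map is $\bigcap_l\ker\pi_{l*}$.

By Lemma \ref{lem:three}, the triple residue thus identifies the log 5-forms on the generic fiber with the line $L$. So $\lP(\Phi)=1$. Moreover $\Gr^W_8H^5(\Phi)$ is a subvariation of $H^2(H^{(3)})(-3)$, and $\T$ is the smallest rational subvariation containing the residues of the log 5-forms. This is the image of $\T_0(-3)$ under $(\pi^*,-\pi^*,\dots)$.

\smallskip\noindent\textbf{Step 4:} \emph{$\lP(V)=m$.}

By Steps 1 and 3, we have $\alpha_{s,1}\ge1/N$ in Proposition \ref{prop:mono} for all $s\in\Sigma$. Hence $\lP(V)\ge r/N-1=m$.

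Conversely, let $\omega$ be a log 6-form on $V$, and let $Z$ be a component of $H_1\cap H_2\cap H_3$. The triple residue of $\omega$ on $Z$ is regular over $C$ and has log poles over $\Sigma$. By Step 3 it is the pull back of
\[
\omega_1\wedge\omega_2\wedge a(t)\,dt/w
\]
under the generically finite map $Z\dashrightarrow C_1\times C_2\times\wt C$, for some $a\in k$ which determines $\omega$. By \eqref{eq:ord}, applied on a suitable blow-up of $Z$, the form $a(t)\,dt/w$ is a log form on $\wt C$. So \eqref{eq:forms} gives $\lP(V)\le r/N-1=m$.

\smallskip\noindent\textbf{Step 5:} \emph{from $n$ to $n+1$.}

Let $V=X\setminus D$ be an example of dimension $n$, and let $z$ be a coordinate on $\pp^1$. Blow up $X\times\pp^1$ at a point of $V\times\{0\}$, and remove the strict transform of $D\times\pp^1+X\times\{0,\infty\}$. The resulting variety has the same log forms of top degree as $V\times\mathbb G_m$. Its log 1-forms are those of $V$, because $dz/z$ has a pole along the exceptional divisor. The general fiber of its Albanese pencil is $\Phi\times\mathbb G_m$, so $\T$ changes only by a Tate twist.
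\end{proof}

\begin{Question}
Let $V$ have dimension $n=4$ or $5$ and Albanese dimension 1, with $\lP(\Phi)>0$. Is $\lqq(V)$ bounded in terms of $\lP(V)$? By \eqref{eq:twist}, a positive answer would bound the order of the action on $H^0(K)$ of all finite order automorphisms of smooth projective $(n-1)$-folds with $p_g=1$.
\end{Question}

\end{document}
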